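\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The 3-canonical system on Gorenstein 3-folds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\begin{abstract}
We show that the 3-canonical map of a minimal Gorenstein 3-fold of general type with $K^3\ge 10$ fails to be birational exactly when the 3-fold has a pencil of surfaces with $(K^2,p_g)=(1,2)$ or $(2,3)$. The bound $10$ is optimal.
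\end{abstract}
\maketitle

\section{\bf Introduction}

A basic question about a variety of general type is which of its pluricanonical maps $\Phi_m$ are birational. For minimal surfaces the answer goes back to Bombieri \cite{Bom} (see also \cite{BHPV}, Chapter VII). The map $\Phi_5$ is always birational, $\Phi_4$ is birational unless $(K^2,p_g)=(1,2)$, and $\Phi_3$ is birational unless $(K^2,p_g)=(1,2)$ or $(2,3)$. In the excluded cases these maps are never birational.

For minimal Gorenstein 3-folds, J.~A.~Chen, M.~Chen and D.-Q.~Zhang \cite{CCZ} proved that $\Phi_m$ is birational for $m\ge5$. Below $5$ there is an obvious obstruction. Say that $X$ has a \emph{pencil of $(a,b)$-surfaces} if a resolution of $X$ is fibred over a curve and the minimal model of a general fibre has $(K^2,p_g)=(a,b)$. By adjunction, a pencil of $(1,2)$- or $(2,3)$-surfaces prevents $\Phi_3$ from being birational.

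The known converses, which do not assume $X$ Gorenstein, need large invariants. M.~Chen and Zhang \cite{CZ} characterized the birationality of $\Phi_4$ when $p_g\ge5$. Di Biagio \cite{DB} studied $\Phi_4$ and $\Phi_3$ for very large volume. The closest result to ours is due to Xu \cite{Xu}. He showed that pencils of $(1,2)$-surfaces are the only obstruction for $\Phi_4$ when the volume exceeds $30^3$, and gave a similar characterization for $\Phi_3$ in large volume. Jiang and Liu \cite{JL} have recently complemented his work.

In this paper we lower the index in the theorem of \cite{CCZ} from $5$ to $3$, with the exact list of exceptions and the best possible condition on the volume.

\begin{thm}\label{main}
Let $X$ be a complex projective 3-fold with canonical singularities such that $K_X$ is Cartier and nef, and $K_X^3\ge10$. Then $\Phi_3$ is birational onto its image if and only if $X$ has no pencil of $(1,2)$-surfaces and no pencil of $(2,3)$-surfaces.
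\end{thm}

\begin{cor}\label{all}
If $X$ is as above and has no such pencil, then $\Phi_m$ is birational for every $m\ge3$.
\end{cor}

Nothing is assumed on $p_g(X)$ or $q(X)$. Since $K_X^3$ is even, only the volumes $2,4,6,8$ are left out. We do not classify the exceptions there.

\begin{exmp}
The number $10$ cannot be lowered. Let $X$ be a general hypersurface of degree $14$ in $\bP(1,1,1,2,7)$. It is smooth, $K_X=\OO_X(2)$ and $K_X^3=8$. Sections of $3K_X=\OO_X(6)$ do not involve the last coordinate, so $\Phi_3$ factors through the double cover $X\to\bP(1,1,1,2)$. As $K_X$ is twice an ample Cartier divisor, $K_X^2\cdot S\ge4$ for every surface $S\subset X$. By adjunction, the general member of any pencil has canonical volume at least $4$.
\end{exmp}

\begin{setup}{\bf Outline of the proof.}
In Section 4 we show that a non-birational $\Phi_3$ forces a pencil of surfaces with $K^2\le2$. We cut down log canonical centres following Ein--Lazarsfeld \cite{EL}, Kawamata \cite{Ka} and Helmke \cite{He}. To reach the sharp bound we add volume estimates for convex bodies attached to two points. These are variants of Trusiani's multipoint Okounkov bodies \cite{Tr}; compare also \cite{KL}.

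Section 3 treats the pencils with $K^2\le2$. As in \cite{JL}, we lift sections from a fibre by Nadel vanishing. In our range of volumes the multiplier ideal may be non-trivial. An inequality of Abban and Zhuang \cite{AZ} confines it to the Du Val points of the fibre, and we show that it does no harm there.
\end{setup}

\begin{setup}\label{red}{\bf Reduction to factorial models.}
The statements are unchanged by crepant birational modifications. So, as in \cite[1.4]{CCZ}, we assume that $X$ is factorial with terminal singularities.
\end{setup}

\section{\bf Notation, formulae and lemmas}

From now on $K=K_X$ and $v=K^3\ge10$. Let $W$ be the canonical model of $X$. Its ample Cartier canonical divisor is also written $K$. For multiplier ideals and vanishing theorems we refer to \cite{La}.

\begin{setup}\label{form}
By \cite[2.1, 2.2]{CCZ}, one has $\chi:=\chi(\omega_X)\ge1$,
$$P_2(X)=\tfrac12v+3\chi\ge8,\qquad P_3(X)=\tfrac52v+5\chi\ge30,$$
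and $K\cdot D^2$ is even for every divisor $D$ on $X$. The Hodge index theorem gives $(K^2\cdot D)^2\ge v\,(K\cdot D^2)$.
\end{setup}

\begin{setup}
A \emph{very general} point of $X$ is one outside a suitable countable union of proper closed subsets. Near such a point $X$ is smooth and isomorphic to $W$. Every subvariety through it moves in a family covering $X$, and every curve through it has geometric genus at least $2$.
\end{setup}

\begin{lem}\label{small}
Let $S$ be a prime divisor through a very general point $x$, with $d=K^2\cdot S\le4$.
\begin{enumerate}
\item After flops over $W$, the surface $S$ becomes a smooth fibre $F$ of a fibration onto a curve. It is minimal, with $K_F^2=d$.
\item If $d\ge3$ and $C\subset F$ is a curve through $x$ with $K\cdot C\le2$, then $K\cdot C=2$ and $C^2\ge0$.
\item At most one prime divisor with $d=3$ passes through $x$.
\end{enumerate}
\end{lem}
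\begin{proof}
(1) As $S$ moves, $K\cdot S^2\ge0$. This number is even and at most $16/v$, so it is zero. Thus distinct general members of the family meet only in $K$-trivial curves. A $(K+\epsilon S)$-MMP over $W$ consists of flops, because $S$ moves. At its end $S$ is nef over $W$, and general members still meet only in $K$-trivial curves. So $S$ is nef. Write $K$ as the sum of an ample and an effective $\bQ$-divisor. Then $K\cdot S^2=0$ shows that distinct members are disjoint, so they are the fibres of a morphism to a curve. There are only countably many such fibrations, hence $x$ lies on a smooth fibre.

(2) We have $C^2=2p_a(C)-2-K\cdot C\ge2-K\cdot C$. If $K\cdot C=1$, this contradicts $dC^2\le(K\cdot C)^2$.

(3) Two such divisors $S,S'$ satisfy $36\ge2v\,(K\cdot S\cdot S')$, so $K\cdot S\cdot S'\le1$. They meet in a curve through $x$, contrary to (2).
\end{proof}

\begin{lem}\label{genus}
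Let $f:X\to B$ be a fibration onto a curve of genus at least $2$, with general fibre $F$, and let $m\ge3$. If $|mK_F|$ gives a birational map, then $\Phi_m$ is birational.
\end{lem}
\begin{proof}
The divisor $K_{X/B}$ is nef (\cite[Theorem 1.4]{Oh}). So $(m-1)K-F_1-F_2$ is nef and big for general fibres $F_1,F_2$. By vanishing, $H^0(mK)$ maps onto $H^0(mK_{F_1})\oplus H^0(mK_{F_2})$.
\end{proof}

\begin{setup}
Let $\Delta$ be an effective $\bQ$-Cartier $\bQ$-divisor on $W$ such that $(W,\Delta)$ is lc but not klt at $z$. There is a smallest lc centre $Z$ through $z$, and it is normal at $z$ (\cite{Ka}). The \emph{deficit} at $z$ is
$$b_z(\Delta)=\lct_z(W,\Delta;\fm_z).$$
It vanishes exactly when $Z=\{z\}$. An effective $\bQ$-Cartier $\bQ$-divisor $E$ \emph{has order $\ge r$ on $Z$ at $z$} if its support does not contain $Z$ and some multiple $mE$ has a local equation in $\fm_z^{mr}+I_Z$.
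\end{setup}

The next two lemmas are standard (cf.\ \cite{EL,He,Ka}). We prove them in the form needed here.

\begin{lem}\label{cut}
Put $b=b_z(\Delta)$.
\begin{enumerate}
\item If $W$ is smooth at $z$, then $b\le3-\mult_z\Delta$.
\item If $\dim Z=1$, then $b\le1$. If $\dim Z=2$, then $b\cdot\mult_zZ\le2$.
\item Let $E$ have order $\ge r>0$ on $Z$ at $z$. If $c\ge0$ and $\Delta+cE$ is lc at $z$, then $b_z(\Delta+cE)\le b-cr$. For the largest such $c$, the minimal centre through $z$ is strictly contained in $Z$.
\item Let $Y\subset W$ be a subvariety of dimension $k\ge1$, and let $r_y$ be positive rational numbers attached to finitely many points of $Y$. If $\sum r_y^k\mult_yY<K^k\cdot Y$, then some effective $E\sim_\bQ K$ has order $\ge r_y$ on $Y$ at each $y$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), blow up $z$. For (4), compare the Hilbert function of $Y$ with its Hilbert--Samuel functions, and lift sections by Serre vanishing.

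The summation formula for multiplier ideals (\cite{JoM}), applied to $(1-\epsilon)\Delta$ with $\epsilon\to0$, gives
$$\lct_z(\Delta;\fa+\fb)\le\lct_z(\Delta;\fa)+\lct_z(\Delta;\fb).$$
Since $\lct_z(\Delta;I_Z)=0$, adding $I_Z$ to an ideal does not change its threshold. If $Z$ is smooth at $z$, then $\fm_z$ is generated by $\dim Z$ elements modulo $I_Z$, whence $b\le\dim Z$.

Suppose that $Z$ is a surface of multiplicity $\mu\ge2$ at $z$. By adjunction $Z$ is klt and $(Z,\fm_z^b)$ is lc at $z$. Let $G=\sum g_iG_i$ be the fundamental cycle on the minimal resolution $\tilde Z$, and $A_i$ the log discrepancy of $G_i$ over $Z$. Then $A_i\ge bg_i$ and $G^2=-\mu$, so
$$\mu-2=K_{\tilde Z}\cdot G=\sum(1-A_i)(-G_i\cdot G)\le(1-b)\mu.$$
This proves (2).

For (3), put $b'=b_z(\Delta+cE)$. Then
$$\frac cm\le\lct_z(\Delta,\fm_z^{b'};\fm_z^{mr}+I_Z)=\lct_z(\Delta,\fm_z^{b'};\fm_z^{mr})=\frac{b-b'}{mr}.$$
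For the largest $c$, some lc centre through $z$ lies in $E$, so the minimal one lies in $Z\cap E$.
\end{proof}

\begin{lem}\label{nadel}
Let $\Delta\equiv\gamma K$ with $\gamma<2$, and suppose that $\{x\}$ is an lc centre of $(W,\Delta)$. Then some section of $3K$ is non-zero at $x$. It can be chosen to vanish at $y$ if either $\Delta$ is not lc at $y$, or $y$ lies on an lc centre not containing $x$.
\end{lem}
\begin{proof}
In the last case, add a small multiple of a pluricanonical divisor which contains that centre and misses $x$. This makes $\Delta$ non-lc at $y$. Let $A$ be a general member of $|mK|$ through $x$, with $m\gg0$. For $0<\epsilon\ll\epsilon'\ll1$, the non-klt locus of $(1-\epsilon)\Delta+\epsilon'A$ has $x$ as an isolated point, and it contains $y$ if $y$ is given. Now apply Nadel vanishing.
\end{proof}

\section{\bf The case of a pencil with $K_F^2\le2$}

In this section $f:X\to B$ is a fibration onto a curve whose general fibre $F$ has $d=K_F^2\le2$. Let $\bar F$ be the canonical model of $F$, and let $V$ be the image of $H^0(X,3K)$ in $H^0(3K_F)=H^0(3K_{\bar F})$. We fix a smooth fibre $F_0$.

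\begin{prop}\label{key}
For general $F$ there is a finite, possibly empty, subscheme $\Xi\subset\bar F$ such that:
\begin{itemize}
\item[(a)] $V\supset H^0(3K_{\bar F}\otimes I_\Xi)$;
\item[(b)] $H^0(2K_{\bar F}+\eta)\to H^0(\OO_\Xi)$ is onto for all $\eta\in\Pic^0(\bar F)$;
\item[(c)] $\Xi$ is stable under the birational automorphisms of $X$ over $B$;
\item[(d)] $V$ has no base point on $\Xi$.
\end{itemize}
\end{prop}
\begin{proof}
{\bf Step 1.} Let $\fa_m$ be the base ideal of $|5mK-6mF_0|$. It is non-zero for $m\gg0$, because $P_{5m}(X)>6mP_{5m}(F_0)$. For $m$ large and divisible, let $\Delta$ be $\frac1{6m}$ times a general member. Then $\Delta\equiv\frac56K-F$, and $\JJ(\Delta)$ is the asymptotic multiplier ideal $\JJ(\fa_\bullet^{1/6})$. We claim that its zero locus meets a general fibre only in points of $(-2)$-curves.

Suppose not. Then a very general $F$ has a point $x$, on no $(-2)$-curve, with $\lct_x(F;\fa_\bullet|_F)\le\frac16$. The threshold of a graded sequence of ideals is computed by a valuation (\cite[Theorem A]{JM}). So there is a valuation $w$ on $F$ of log discrepancy $1$, whose centre contains $x$, with $w(\fa_m|_F)\ge6m$ for all $m$.

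Let $V_m(k)$ be the image of $H^0(mK-kF_0)$ in $H^0(mK_F)$. If $5k\ge6m$, every $s\in V_m(k)$ has $w(s)\ge k$. Indeed, for $N$ large and divisible take $s'\in H^0(X,(5k-6m)NK)$ non-zero at $x$; then $s^{6N}s'|_F\in V_{5kN}(6kN)$. By semicontinuity,
$$h^0(mK-kF_0-F)\le h^0(mK-(k+1)F_0),$$
so $P_m(X)\le\sum_k\dim V_m(k)$. Let $\theta(t)$ be the limit as $m\to\infty$ of
$$\dim\{s\in H^0(mK_F):w(s)\ge mt\}/P_m(F).$$
We obtain
\begin{equation}\label{tail}
v\le3d\Big(\frac65+\int_{6/5}^\infty\theta(t)\,dt\Big).
\end{equation}

A curve on $F$ of canonical degree $k\ge1$ and multiplicity $\mu$ at $x$ has $\mu(\mu-1)\le2p_a\le k^2+k+2$, hence $\mu\le2k$. So the Seshadri constant $\varepsilon_x(K_{\bar F})$ is at least $\frac12$. By \cite[Lemma 3.2]{AZ}, the local stability threshold of an ample line bundle $L$ at a smooth point of a surface satisfies $\delta_x(L)\ge3\varepsilon_x(L)/L^2$. Therefore
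$$\int_0^\infty\theta(t)\,dt\le\frac1{\delta_x(K_{\bar F})}\le\frac43=\int_0^4\Big(1-\frac t4\Big)^2dt.$$
Moreover $\theta(0)=1$, and $\sqrt\theta$ is concave where it is positive (\cite{BJ}). Hence either $\sqrt\theta\le\max\{1-t/4,0\}$ for all $t\ge\frac65$, or $\sqrt\theta\ge1-t/4$ on $[0,\frac65]$. In both cases
$$\int_{6/5}^\infty\theta(t)\,dt\le\int_{6/5}^4\Big(1-\frac t4\Big)^2dt=\frac{343}{750}.$$
Now \eqref{tail} gives $v\le\frac{1243}{125}<10$. This proves the claim.

\medskip
{\bf Step 2.} Take $F$ general with respect to $\Delta$. The divisor $\Delta_F=\Delta|_F\equiv\frac56K_F$ is the pull-back of a divisor on $\bar F$. Let $I_\Xi$ be the multiplier ideal of the latter. Since $\JJ(\Delta)|_F=\JJ(\Delta_F)$, Step 1 shows that $\Xi$ is supported at singular points of $\bar F$.

Nadel vanishing gives $H^1(X,\OO_X(3K-F)\otimes\JJ(\Delta))=0$, hence (a). On $\bar F$ it gives (b). The finitely many birational automorphisms of $X$ over $B$ act biregularly on $F$ and preserve the ideals $\fa_m|_F$, hence (c).

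\medskip
{\bf Step 3.} Let $p\in\Xi$. Then $(F,\Delta_F)$ is not klt at some point of a $(-2)$-curve $\Gamma$ over $p$. The coefficient $a$ of $\Gamma$ in $\Delta_F$ is at least $\frac12$. Otherwise $(\Delta_F-a\Gamma)\cdot\Gamma=2a<1$, and the pair would be klt near $\Gamma$ by inversion of adjunction. As $F$ is general, $a$ is also the coefficient in $\Delta$ of the surface swept out by $\Gamma$ when $F$ varies. Thus $\mult_\Gamma(F+\Delta)\ge\frac32$.

The curve $\Gamma$ is contracted to a point $P\in W$. Since $\Pic^0(X)=\Pic^0(W)$, the divisor $F+\Delta$ is the pull-back of a divisor $\Theta\equiv\frac56K$ on $W$. Put $c=\lct_P(W;\Theta)$, so that $0<c\le1$. Let $Z$ be the minimal centre and $b$ the deficit of $c\Theta$ at $P$. Blowing up $\Gamma$ shows that
$$b\le2-\tfrac32c.$$

Let $\mu=\mult_PZ$ if $Z$ is a surface, and $\mu=1$ otherwise. Apply Lemma \ref{cut}(3),(4) at most twice, with $r$ slightly less than $1/\sqrt\mu$. We get a divisor $\equiv\gamma K$ having $\{P\}$ as an lc centre, where $\gamma\le\frac56c+b/r$. By Lemma \ref{nadel}, (d) will follow from
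$$\tfrac56c+b\sqrt\mu<2.$$
This is clear if $\mu=1$. If $\mu\ge2$, Lemma \ref{cut}(2) gives $b\le1$ and $b\sqrt\mu\le\sqrt{2b}$. The left side is then at most $\frac56c+\sqrt{\min\{2,4-3c\}}$. The maximum of this expression, at $c=\frac23$, is $\frac59+\sqrt2<2$.
\end{proof}

\begin{thm}\label{fibred}
If $K_F^2\le2$ and $F$ is neither a $(1,2)$-surface nor a $(2,3)$-surface, then $\Phi_3$ is birational.
\end{thm}
\begin{proof}
The system $|3K_F|$ gives a birational map. By Lemma \ref{genus} we may assume $g:=g(B)\le1$. Noether's inequality gives $p_g(F)\le d$, so $P_2(F)\le5$ and $P_3(F)\le9$. By \ref{form},
\begin{equation}\label{sec}
H^0(2K-F_0)\ne0,\qquad H^0(3K-3F_0)\ne0.
\end{equation}
In particular $\Phi_3$ separates general fibres. It remains to show that the map $\Phi_V$ on $F$ is birational. If $\Phi_V$ has degree $2$, then $\Phi_3$ defines a birational involution of $X$ over $B$.

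\begin{claim}\label{inv}
Let $\sigma$ be a birational involution of $X$ over $B$ such that $\Phi_{|2K_F|}$ is $\sigma$-invariant. Then $\sigma$ acts trivially on the scheme $\Xi$, and $\Phi_V$ is not $\sigma$-invariant.
\end{claim}
\begin{proof}
By (b), $H^0(\OO_\Xi)$ is spanned by ratios of bicanonical sections, and these are invariant. With (c), this gives the first assertion. Suppose that $V$ lies in one eigenspace of $H^0(3K_F)$. By (d), some $s_0\in V$ has no zero on $\Xi$. If $s$ is in the other eigenspace, then $s/s_0$ is anti-invariant and so vanishes on $\Xi$. Then $s\in V$ by (a), which forces $s=0$. So $\Phi_{|3K_F|}$ is invariant, a contradiction.
\end{proof}

If $q(F)=0$, then $R^1f_*\omega_X=0$ and $R^2f_*\omega_X=\omega_B$ by \cite{Ko}. Hence
\begin{equation}\label{chi}
\chi(f_*\omega_X)=\chi+1-g\ge2-g.
\end{equation}

\medskip
{\bf Case 1.} $q(F)=0$ and $f_*\omega_X$ contains a line bundle $L$ of positive degree.

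A non-zero section of $K-f^*L$ restricts to a non-zero $s\in H^0(K_F)$. By vanishing, $H^0(2K+f^*L)$ maps onto $H^0(2K_F)$. So $V\supset sH^0(2K_F)$.

As $p_g(F)>0$, the system $|2K_F|$ is free (\cite{Fr}). It gives a finite morphism $\varphi:\bar F\to Y\subset\bP^{d+p_g(F)}$ with $\deg\varphi\cdot\deg Y=4d$. Thus $\deg\varphi$ divides $4$, and $\deg\Phi_V$ divides $\deg\varphi$. Claim \ref{inv} excludes $\deg\Phi_V=2$.

Suppose $\deg\Phi_V=4$. Then $p_g(F)=1$, the surface $Y$ is a plane or a quadric, and ratios of elements of $V$ are functions on $Y$. Write $s^2=\varphi^*h$ with $h$ a linear form. The divisor of $h$ on $Y$ is reduced. Otherwise it is twice a ruling of a cone, and the divisor of $s$ moves in a pencil, contrary to $p_g(F)=1$. For $s'\in V$, the projective normality of $Y$ gives $ss'=\varphi^*h_2$ with $h_2$ a quadratic form. This form vanishes on the zero set of $h$, so it is divisible by $h$. Hence $V=sH^0(2K_F)$.

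By (d), $s$ has no zero on $\Xi$. By (b), $V$ maps onto $H^0(\OO_\Xi)$. By (a), $V=H^0(3K_F)$. This is impossible, since $P_2(F)<P_3(F)$.

\medskip
{\bf Case 2.} $q(F)=0$ and $f_*\omega_X$ contains no line bundle of positive degree.

By \eqref{chi}, $f_*\omega_X$ has rank $2$, so $d=p_g(F)=2$. This bundle is trivial if $g=0$, and stable of positive degree if $g=1$. In both cases its twist by a point is globally generated. So $H^0(K+F_0)$ maps onto $H^0(K_F)$. By \eqref{sec}, $V\supset sH^0(K_F)$ for some non-zero $s\in H^0(2K_F)$. Thus $\Phi_V$ separates the general members $C$ of the moving part of $|K_F|$.

The Hodge index theorem and parity give $K_F\cdot C=2$ and $C^2\in\{0,2\}$. So $C$ is smooth. Either $g(C)=2$ and $K_F|_C=K_C$, or $g(C)=3$ and $C\in|K_F|$.

Let $\rho:F'\to F$ be a log resolution of $\Delta_F$, let $C'\cong C$ be the strict transform of $C$, and put $M=\rho^*K_F-\lfloor\rho^*\Delta_F\rfloor$. By vanishing,
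$$H^0(K_{F'}+M+C')\longrightarrow H^0(K_C+M|_{C'})$$
is onto. Since $C'\le\rho^*K_F$, the left side embeds in $H^0(3K_{\bar F}\otimes I_\Xi)\subset V$. The divisor $M|_{C'}$ has degree at least $\frac16K_F\cdot C>0$, and it is $K_F|_C$ minus an effective divisor. So its degree is $1$ or $2$, and its class is effective when $g(C)=2$. By Riemann--Roch, $|K_C+M|_{C'}|$ gives either a birational map or the hyperelliptic double cover. (If $g(C)=3$ and $M|_{C'}$ is a non-effective class of degree $1$, this system is a free $g^2_5$.)

So if $\Phi_V$ is not birational, it has degree $2$ and its involution is hyperelliptic on $C$. Now $2K_F|_C$ is $2K_C$ in genus $2$ and $K_C$ in genus $3$. Hence $\Phi_{|2K_F|}$ is invariant, contrary to Claim \ref{inv}.

\medskip
{\bf Case 3.} $q(F)>0$.

Debarre's inequality $K_F^2\ge2p_g(F)$ (\cite{De}) gives $d=2$ and $p_g(F)=q(F)=1$. Let $A$ be the Albanese curve of $F$ and $G$ its symmetric square. The elliptic curves $C_a=a+A\subset G$ are ample, with $C_a^2=1$. By Catanese \cite{Cat}, $\bar F$ is a double cover of $G$, and $K_{\bar F}$ is the pull-back of a divisor $H\equiv C_a$. Consequently
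$$H^0(2K_F)=H^0(2H),\qquad H^0(3K_F)=H^0(3H)\oplus H^0(K_G+2H),$$
and the last summand has dimension $1$. The covering involution $\sigma$ is the hyperelliptic involution of the Albanese fibres, which have genus $2$. Being intrinsic, it comes from a birational involution of $X$ over $B$. By Claim \ref{inv} and (a), $V$ contains the last summand. It is therefore enough to show that $V^+=V\cap H^0(3H)$ gives a birational map on $G$.

By (b), $\Xi$ has length at most $h^0(2K_F+\eta)=3$. If equality held, the direct image of $2K_{\bar F}\otimes I_\Xi$ on $A$ would be a non-zero vector bundle all of whose twists by $\Pic^0(A)$ have no cohomology. No such bundle exists on an elliptic curve. So the length is at most $2$. By (a) and (d), $V^+$ has codimension at most $1$ in $H^0(3H)$.

Since $h^0(3H-C_a)=3$, the system
$$\Lambda_a=\{D\in|3H-C_a|:C_a+D\in|V^+|\}$$
has positive dimension. It has no fixed component. Otherwise its moving part has $H$-degree $1$ and cuts out a $g^1_1$ on a general $C_{a'}$. Hence the base points of all the $\Lambda_a$ lie on a curve. Take distinct points $p,p'\in G$ off this curve and off the diagonal. One of the two curves $C_a$ through $p$ misses $p'$, and so does some $D\in\Lambda_a$. Then $C_a+D$ separates $p$ from $p'$.
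\end{proof}

\section{\bf Birationality via log canonical centres}

\begin{thm}\label{general}
Assume that $K^2\cdot S\ge3$ for every surface $S$ through a very general point of $X$. Then $\Phi_3$ is birational.
\end{thm}
\begin{proof}
Suppose not. Then there are distinct very general points $x,y$ such that no section of $3K$ vanishes at exactly one of them. Near these points we identify $X$ with $W$.

Let $\Delta\sim_\bQ\gamma K$ be effective and $\emptyset\ne\Sigma\subset\{x,y\}$. Call $(\Delta,Z,\Sigma)$ \emph{admissible} if:
\begin{itemize}
\item at each $z\in\Sigma$, the pair is lc with minimal centre $Z$;
\item a point of $\{x,y\}\setminus\Sigma$ either is a non-lc point or lies on an lc centre disjoint from $\Sigma$.
\end{itemize}
We write $\lambda=2-\gamma$ and $b_z=b_z(\Delta)$. By Lemma \ref{nadel},
\begin{equation}\label{point}
\lambda\le0\quad\text{if $Z$ is a point.}
\end{equation}

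Any $\Delta$ which is non-klt at both points and lc at one of them belongs to an admissible triple. Indeed, if it is lc at both and the two minimal centres differ, then one of these centres misses the other point.

Given an admissible triple and numbers $r_z$ $(z\in\Sigma)$ as in Lemma \ref{cut}(4), take the divisor $E$ found there. Let $c'$ be the largest of its thresholds at the points of $\Sigma$. We get an admissible triple $(\Delta+c'E,Z',\Sigma')$ with
\begin{equation}\label{step}
Z'\subsetneq Z,\quad\Sigma'\subset\Sigma,\quad\lambda'=\lambda-c',\quad0\le b'_z\le b_z-c'r_z\ \ (z\in\Sigma').
\end{equation}
We call this \emph{cutting with orders $r_z$}.

We also use adjunction in the form of \cite[Theorem 1.2]{FH}. If a curve $C$ is an lc centre of $(X,\Delta)$, then on its normalization $\tilde C$ the divisor $K+\Delta$ is the sum of $K_{\tilde C}$, a nef divisor and an effective divisor. The last one has a coefficient $>1$ over each non-lc point on $C$. For $C$ through $x$ or $y$ we have $g(\tilde C)\ge2$. So
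\begin{equation}\label{line}
\gamma>2\quad\text{if $K\cdot C=1$ and $C$ contains a non-lc point.}
\end{equation}

\begin{claim}\label{star}
Let $(\Delta,Z,\Sigma)$ be admissible with $\lambda>0$.
\begin{enumerate}
\item If $Z$ is a curve and $\ell=K\cdot Z$, then $\sum_{z\in\Sigma}b_z\ge\ell\lambda$. If $\ell=1$, then $b_z\ge\lambda$ for every $z\in\Sigma$.
\item In all cases $b_z\ge\lambda$ for some $z\in\Sigma$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) If $\sum b_z<\ell\lambda$, cut with orders $r_z>b_z/\lambda$ such that $\sum r_z<\ell$. Then $\lambda'>0$, contrary to \eqref{point}. If $\ell=1$ and $b_z<\lambda$, take $E\sim_\bQ K$ of order $\ge r$ on $Z$ at $z$, where $b_z/\lambda<r<1$. For $b_z/r<c'<\lambda$, the divisor $\Delta+c'E$ is not lc at $z$, contrary to \eqref{line}.

(2) For curves this follows from (1). Let $Z$ be a surface. Its multiplicity at a point of $\Sigma$ is at most $2$ by Lemma \ref{cut}(1), and it is $1$ if $K^2\cdot Z\le4$ by Lemma \ref{small}. So we can cut with orders $1$. This preserves the inequalities $b_z<\lambda$ and lowers the dimension.
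\end{proof}

\begin{claim}\label{D}
There is an effective $D\sim_\bQ K$ such that
$$t:=\min\{\mult_xD,\mult_yD\}>2.$$
If a prime divisor $S$ with $K^2\cdot S=3$ contains $x$ and $y$, we may also require $9t>11+5\ord_SD$.
\end{claim}
\begin{proof}
There is at most one such $S$, and it is smooth at $x$ and $y$ (Lemma \ref{small}). Choose local coordinates at both points, the first of which defines $S$ if $S$ exists. Order exponents by total degree and then lexicographically. Let $\nu_x(s)$ and $\nu_y(s)$ be the lowest exponents of a section $s$ at the two points. Put
$$\Omega_x=\overline{\{\nu_x(s)/m:\ m\ge1,\ 0\ne s\in H^0(mK),\ \nu_x(s)\le\nu_y(s)\}},$$
and define $\Omega_y$ symmetrically. These sets are compact and convex. Filter $H^0(mK)$ by $\min\{\nu_x,\nu_y\}$ and take leading coefficients at the two points. This bounds $P_m(X)$ by the number of lattice points in $m\Omega_x$ plus the number in $m\Omega_y$. So we may assume $6\vol(\Omega_x)\ge v/2\ge5$.

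The point $o=(\frac12,\frac12,\frac12)$ is not interior to $\Omega_x$. Otherwise some effective $\Delta\sim_\bQ\gamma K$ with $\gamma<2$ has $\nu_x(\Delta)=(1,1,1)\le\nu_y(\Delta)$. Degenerating to the lowest monomial shows that $\Delta$ is lc at $x$. Its multiplicity is $3$ at $x$ and at least $3$ at $y$. This contradicts \eqref{point}.

So $\Omega_x$ lies on one side of a plane through $o$. Write $|a|=a_1+a_2+a_3$. The point $o$ is the centroid of the simplex $\{a_i\ge0,\ |a|\le2\}$. By Gr\"unbaum \cite{Gr}, each side of a plane through the centroid of a 3-dimensional convex body contains at least $\frac{27}{64}$ of its volume. Hence
$$6\vol(\Omega_x\cap\{|a|\le2\})\le8\cdot\tfrac{37}{64}=\tfrac{37}8.$$
The region $\{a_i\ge0,\ |a|\ge2,\ 9|a|\le11+5a_1\}$ is the simplex with vertices $(2,0,0)$, $(\frac{11}4,0,0)$, $(\frac75,\frac35,0)$, $(\frac75,0,\frac35)$. Six times its volume is $\frac{27}{100}$. Since $\frac{37}8+\frac{27}{100}<5$, some $s\in H^0(mK)$ with $\nu_x(s)\le\nu_y(s)$ gives a point $a$ with $|a|>2$ and $9|a|>11+5a_1$. For $D=\frac1m\operatorname{div}(s)$ we have $t=|a|$ and $\ord_SD\le a_1$.
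\end{proof}

{\bf Step 1.} The first centre is a surface.

Let $c$ be the larger of the lc thresholds of $D$ at $x$ and $y$, and take an admissible triple $(cD,S,\Sigma)$. Here $c\le3/t$, so $\lambda=2-c>0$. For $z\in\Sigma$,
\begin{equation}\label{first}
b_z\le3-ct<2\lambda-1.
\end{equation}
Claim \ref{star}(2) now gives $\lambda>1$, and $b_z>1$ for some $z\in\Sigma$. By Lemma \ref{cut}(2), $S$ is a surface and is smooth at that point. Also $\ord_SD=1/c>1$. Put $d=K^2\cdot S$.

\medskip
{\bf Step 2.} The second centre is a curve of degree at most $2$.

If $S$ is singular at $z\in\Sigma$, put $r_z=1$; in this case $d\ge5$ and $\mult_zS=2$. If $S$ is smooth at $z$, put
$$r_z=\begin{cases}11/7&\text{if }d\ge5,\\ 11/9&\text{if }d=3\text{ and }\Sigma=\{x,y\},\\ 4/3&\text{otherwise.}\end{cases}$$
Then $\sum r_z^2\mult_zS<d$. With $\rho_z=\min\{r_z,\frac43\}$ we have $b_z<\rho_z\lambda$. Indeed, at a singular point $b_z\le1<\lambda$. At a smooth point, $b_z\le2$ and \eqref{first} give $b_z<\frac43\lambda$. When $r_z=\frac{11}9$, Claim \ref{D} gives $b_z\le3-ct<\frac{11}9(2-c)$.

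Cut with these orders to get $(\Delta',C,\Sigma')$, where $\Delta'=cD+c'E$. By \eqref{step}, $b'_z<\rho_z\lambda'$ for $z\in\Sigma'$. So $\gamma':=c+c'<2$, and $C$ is a curve by \eqref{point}. By Claim \ref{star}(1), $\ell:=K\cdot C<\frac43\#\Sigma'$, that is, $\ell\le\#\Sigma'$.

The surface $S$ is smooth at the points of $\Sigma'$. For $\ell=1$ this follows from $\lambda'\le b'_z<\rho_z\lambda'$. For $\ell=2$, a singular point would give $b_x+b_y<1+(2\lambda-1)$. Then $b'_x+b'_y<2\lambda'$, contrary to Claim \ref{star}(1). Fix a set $T\subset\Sigma'$ of $\ell$ points.

\medskip
{\bf Step 3.} A convex body attached to $S\supset C\supset T$.

For an effective $\bQ$-divisor $N$ on $X$, put $a_1(N)=\ord_SN$. Let $a_2(N)$ be the coefficient of $C$ in $(N-a_1S)|_S$. For $z\in T$, let $u_z(N)$ be the local intersection number of $(N-a_1S)|_S-a_2C$ with $C$ at $z$. Put $a_3(N)=\min_{z\in T}u_z(N)$. Then $a_1+a_2+u_z\ge\mult_zN$. Likewise $a_2(E)+u_z(E)\ge r_z$.

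Suppose $a_1(N)=a_2(N)=1$. By adjunction and its inversion (see \cite[Corollary 1.4]{FH}), $C$ is an lc centre of $N$, and $N$ is lc at $z$ if and only if $u_z\le1$. If $u_z=1$, then $\{z\}$ is an lc centre. In the same way we find
$$a_1(\Delta')=a_2(\Delta')=1,\qquad a_3(\Delta')\le1.$$
Since $(X,cD)$ is plt at the points of $T$, we have $a_2(D)<a_1(D)$. Hence $a_2(E)>0=a_1(E)$.

Let $\Omega$ be the closure of the set of points $(a_1(N),a_2(N),u)$, where $N\sim_\bQ K$ is effective and $0\le u\le a_3(N)$. It is compact and convex. It contains $0$, and it contains $(0,0,1)$ by Lemma \ref{cut}(4). Filter $H^0(mK)$ lexicographically by $(a_1,a_2,a_3)$. The non-zero graded pieces are indexed by lattice points of $m\Omega$ and have dimension at most $\ell\le2$. Those with $a_1=0$ make up the image of the restriction to $S$. Therefore
\begin{equation}\label{vols}
\vol(\Omega)\ge\frac v{12},\qquad\operatorname{area}(\Omega\cap\{a_1=0\})\ge\frac d4.
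\end{equation}

The point $(\frac12,\frac12,\frac12)$ is not interior to $\Omega$. Otherwise some effective $N\sim_\bQ\gamma K$ with $\gamma<2$ has $a_1=a_2=1$ and $a_3>1$. For $\ell=1$ this contradicts \eqref{line}. For $\ell=2$, a convex combination of $N$ and $\Delta'$ has $a_3=1$, which contradicts \eqref{point}.

So there is $n=(n_1,n_2,k)\ne0$ with $n\cdot a\le\frac12(n_1+n_2+k)$ on $\Omega$. The points $0$ and $(0,0,1)$ give $n_1+n_2\ge|k|$. We cannot have $n_1+n_2=0$, because $a_1-a_2$ takes opposite signs at $D$ and $E$. After scaling,
\begin{equation}\label{plane}
n_1a_1+n_2a_2+ka_3\le\tfrac12(1+k)\ \text{ on }\Omega,\qquad n_1+n_2=1,\quad k\le1.
\end{equation}
As $(1,1,0)/\gamma'\in\Omega$ and $\gamma'<2$, we also have $k>0$.

We claim that $n_2>\frac12$. The point $a\in\Omega$ given by $D$ satisfies $a_1>1$, $a_2<a_1$ and $|a|>2$. If $n_2\le0$, then $n\cdot a\ge a_1>1$. If $0<n_2\le\frac12$, put $e=\min\{n_2,k\}$. Then
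$$n\cdot a\ge(n_1-e)a_1+e|a|>n_1+e\ge\tfrac12(1+k).$$
Both conclusions contradict \eqref{plane}, and the claim follows.

\medskip
{\bf Step 4.} The contradiction.

{\bf Case 1.} $d\ge5$. Put $u=a_3(\Delta')\in[0,1]$. Then
$$2+u\ge ct+\tfrac{11}7c'\ge\tfrac{11}7\gamma'.$$
So \eqref{plane}, applied to $\Delta'/\gamma'$, yields
$$1+ku\le\tfrac7{22}(2+u)(1+k).$$
This inequality is affine in $u$ and false for $u=1$. Hence it holds for $u=0$, which means $k\ge\frac47$. By \eqref{vols} and \eqref{plane},
$$d\le\frac{(1+k)^2}{2n_2k}<\frac{(1+k)^2}k\le\frac{121}{28}<5,$$
a contradiction.

\medskip
{\bf Case 2.} $d=3$ or $4$. By Lemma \ref{small}, $S$ becomes a smooth fibre $F$ after flops, $\ell=2$, and $C^2\ge0$ on $F$. The flops do not change $\Omega$. Every effective $N\sim_\bQ K$ satisfies
$$u_x(N)+u_y(N)\le(K_F-a_2(N)C)\cdot C\le2.$$
So $a_3\le1$ on $\Omega$. Put $h(u)=\frac12(1+k)-ku$. By \eqref{vols} and \eqref{plane},
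$$\frac34\le\int_0^1\frac{h(u)}{n_2}\,du=\frac1{2n_2}.$$
Thus $\frac12<n_2\le\frac23$, and $n_1n_2\ge\frac29$. It follows that
$$\frac v{12}\le\int_0^1\frac{h(u)^2}{2n_1n_2}\,du=\frac{3+k^2}{24n_1n_2}\le\frac34.$$
This gives $v\le9$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in the introduction that either kind of pencil makes $\Phi_3$ non-birational. Conversely, suppose that $\Phi_3$ is not birational. By \ref{red}, Theorem \ref{general} and Lemma \ref{small}, we may assume after flops that $X$ is fibred over a curve with $K_F^2\le2$. By Theorem \ref{fibred}, $F$ is a $(1,2)$-surface or a $(2,3)$-surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
We know that $\Phi_3$ is birational, and $P_j(X)>0$ for $j\ge2$ by \ref{form}. Only the case $m=4$, $p_g(X)=0$ remains. Then $\chi\ge1$ gives $q(X)\ge2$. If the Albanese image had dimension at least $2$, generic vanishing \cite{GL} would give $h^0(K+\eta)\ge\chi>0$ for general $\eta\in\Pic^0(X)$. By semicontinuity $p_g(X)$ would be positive. So $X$ is fibred over a curve of genus at least $2$, and Lemma \ref{genus} applies.
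\end{proof}

\end{document}
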